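# The order of magnitude of the tails of automorphic $L$-functions at 1 in the Montgomery–Vaughan range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a bounded factor, the proportion of Hecke eigenforms of level one and weight $k$ with $L(1,f)\ge(e^\gamma t)^2$, for all $1\le t\le\log\log k+1/200$. We do the same for small values. For every symmetric power we prove an asymptotic formula whenever $\log\log k-t\to\infty$. We also prove the Montgomery–Vaughan conjecture for small values of the symmetric square. All results are unconditional.

**Contents**

§1. Introduction
§2. The saddle-point and the random model
§3. Preliminary lemmas
§4. Small and large primes
§5. Proof of Theorem 2
§6. Proof of Theorem 3
§7. Estimates of the rate function
§8. Products of Chebyshev polynomials
§9. Proof of Theorem 1

## §1. Introduction

Let $\mathrm H_k$ be the set of normalised Hecke cusp eigenforms of level one and even weight $k$. Put $\chi_m(\theta):=\sin((m+1)\theta)/\sin\theta$. By Deligne's theorem, $\lambda_f(p^m)=\chi_m(\theta_f(p))$ with $\theta_f(p)\in[0,\pi]$. We study how often $L(1,\mathrm{sym}^mf)$ is very large or very small.

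Fix $m\ge1$ and a sign $\pm$. The prime $p$ contributes to $\pm\log L(1,\mathrm{sym}^mf)$ the value at $\theta_f(p)$ of
$$\xi_p(\theta):=\pm\sum_{\nu\ge1}\frac{\chi_m(\nu\theta)}{\nu p^\nu}.\tag{1.1}$$
Let $M_p:=\max\xi_p$. The constants $A=A_m^\pm$ and $B=B_m^\pm$ of Cogdell & Michel [3] and Lau & Wu [12] are determined by
$$\sum_{p\le x}M_p=A\log(B\log x)+O\big((\log x)^{-2}\big).\tag{1.2}$$
For example, $A_1^\pm=2$, $B_1^+=e^\gamma$, $B_1^-=e^\gamma/\zeta(2)$, $A_2^-=1$ and $B_2^-=e^\gamma/\zeta(2)^2$.

We consider two probability measures $\mathbb P_k$ on $\mathrm H_k$. Each has a model consisting of independent random angles $\theta_p$.

* In the *harmonic case*, $\mathbb P_k$ is proportional to $\omega_f:=2\pi^2/((k-1)L(1,\mathrm{sym}^2f))$, and $\theta_p$ has the Sato–Tate law $\frac2\pi\sin^2\theta\,d\theta$.
* In the *natural case*, $\mathbb P_k$ is uniform, and $\theta_p$ has the Plancherel law. Its density with respect to the Sato–Tate law is $(1+1/p)|1-e^{2i\theta}/p|^{-2}$.

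In either case we put $V:=A\log(Bt)$ and
$$F_k(t):=\mathbb P_k\big(\pm\log L(1,\mathrm{sym}^mf)\ge V\big),\qquad \Phi(t):=\mathbb P\Big(\sum_p\xi_p(\theta_p)\ge V\Big).$$

Write $\log_j$ for the $j$-fold logarithm. Liu, Royer & Wu [14] formulated the following analogue of the first conjecture of Montgomery and Vaughan on $L(1,\chi_d)$.

**Conjecture.** *For each $m$ and each sign there are $c_1,c_2>0$ such that, for large $k$,*
$$e^{-c_1\log k/\log_2k}\le F_k(\log_2k)\le e^{-c_2\log k/\log_2k}.\tag{1.3}$$

The choice of weights does not matter in (1.3), since $(\log k)^{-3}\ll k\omega_f\ll\log k$ (see [8]). The closest earlier results are the following.

(i) For $m=1$ and harmonic weights, Liu, Royer & Wu [14, Theorems 1 and 2] compared $F_k(t)$ with $\Phi(t)$ when $t\le\log_2k-\frac52\log_3k-\log_4k-C$.

(ii) Lau & Wu [13] proved the upper bound in (1.3) for $m\le4$.

(iii) Refining work of Lamzouri [11], Xiao [21] evaluated $\log F_k(t)$ asymptotically for $m\le4$ and $t\le\log_2k-\log_3k-\log_4k-C$. Mine [15] studied large deviations in the level aspect.

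(iv) For quadratic characters the conjecture is a theorem of Granville & Soundararajan [7], recently sharpened by Dong & Wang [5]. Both papers use the Graham–Ringrose estimate, which has no known analogue for $\mathrm H_k$.

The Conjecture concerns the order of magnitude of $\log F_k(t)$. Our main result gives that of $F_k(t)$ itself, in a range containing $t=\log_2k$. Put
$$\Delta_k(t):=\frac{e^t}{\log k}\log\Big(2+\frac{\log k}{e^t}\Big).$$
This is bounded for $t\le\log_2k+1$, and tends to $0$ when $\log_2k-t\to\infty$.

**Theorem 1.** *Let $m=1$. For both signs and both choices of weights,*
$$F_k(t)=\Phi(t)\exp\{O(\Delta_k(t))\}$$
*uniformly for large even $k$ and $1\le t\le\log_2k+\frac1{200}$. In particular $F_k(t)\asymp\Phi(t)$ in this whole range.*

Define
$$g(w):=\log\Big(\frac2\pi\int_0^\pi e^{w\cos\theta}\sin^2\theta\,d\theta\Big),\qquad\gamma_0:=\int_0^\infty\big(g'(w)-\mathbf 1_{w>2}\big)\frac{dw}w .\tag{1.4}$$
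This is the constant $\gamma_0$ of [14]. Theorem 1 and Lemma 2.3 below give the following.

**Corollary.** *For $m=1$ and both signs,*
$$F_k(\log_2k)=\exp\Big\{-\big(2e^{-\gamma_0}+o(1)\big)\frac{\log k}{\log_2k}\Big\}.$$
*Throughout the range of Theorem 1, the natural proportion is $\asymp t^3$ times the harmonic one.*

**Remark 1.** Since $\log F_k(t)=\log\Phi(t)+O(1)$, the complete asymptotic expansion of $\log\Phi(t)$ also holds for $\log F_k(t)$. Its leading coefficient is printed as $1$ in the arXiv version of [14]. The value $2$ is the one given by formula (1.21) there, and it agrees with [11, Theorem 1].

For general $m$, the range is shorter only by a constant.

**Theorem 2.** *For every $m\ge1$ there is $C_m>0$ such that, for both signs and both choices of weights,*
$$F_k(t)=\Phi(t)\{1+O_m(\Delta_k(t))\}$$
*uniformly for even $k\ge k_0(m)$ and $1\le t\le\log_2k-C_m$.*

**Theorem 3.** *The Conjecture holds for $m=2$ and the sign $-$. More precisely, in this case $-\log F_k(t)\asymp\log k/\log_2k$ for large $k$ and $\log_2k\le t\le\log_2k+\frac12$.*

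**Remark 2.** Theorem 2 and §2 give the upper bound in (1.3) for every $m$, and the lower bound with $\log_2k-C$ in place of $\log_2k$. We do not prove the lower bound at $\log_2k$ itself outside the cases of Theorems 1 and 3. Nor do we prove that $F_k(\log_2k)/\Phi(\log_2k)\to1$.

The trace formula evaluates the average of $\lambda_f(n)$ for $n$ almost as large as $k^4$. The analogous range in the level aspect was exploited by Sarnak & Zubrilina [18]. We use it through sandwiching polynomials, a device from the theory of limited independence [1, 4].

For Theorem 1 the constant $4$ must be used with very little waste. We group the primes of size $\log k$ into blocks and interpolate at the zeros of a product of shifted Chebyshev polynomials in each block sum. This evaluates the complex moments of $L(1,f)$ over the forms with no abnormally large block sum. A variational inequality then shows that the other forms are negligible.

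The choice of these polynomials comes from weighted potential theory [2, 17]. The passage from moments to tails in §5 follows the same lines as [15] and [5]. The proof of Theorem 3 uses the resonance method [20].

**Notation.** We write
$$\ell:=\log k,\qquad Q:=\ell/\log\ell,\qquad\eta:=10^{-4},\qquad s=\sigma+i\tau.$$
Expectations for $\mathbb P_k$ and $\mathbb P$ are denoted by $\mathbb E_k$ and $\mathbb E$. A function of the angles is evaluated at $f$ by putting $\theta_p=\theta_f(p)$. Constants may depend on $m$, and $k$ is always large.

## §2. The saddle-point and the random model

Put $E_p(s):=\mathbb Ee^{s\xi_p}$, $E(s):=\prod_pE_p(s)$ and $\phi(\sigma):=\log E(\sigma)$. We have $\xi_p,\xi_p'\ll1/p$ and $\mathbb E\xi_p\ll1/p^2$. An interval of length $u\le1$ in $[0,\pi]$ has measure $\gg u^3$. Therefore
$$\Big(\frac p\sigma\Big)^3\ll\frac{E_p(\sigma)}{e^{\sigma M_p}}\le1\quad(p\le\sigma),\qquad E_p(s)=1+O\Big(\frac{|s|^2}{p^2}\Big)\quad(p\ge|s|\ge1).\tag{2.1}$$
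Also $E_p(\sigma)\asymp1$ for $p\ge\sigma$. With (1.2) this gives
$$\phi(\sigma)=A\sigma\log(B\log\sigma)+O(\sigma/\log\sigma)\qquad(\sigma\ge2).\tag{2.2}$$

**Lemma 2.1.** *Let $t_0$ be large. For $t\ge t_0$, the function $\phi(\sigma)-\sigma V$ attains its minimum at a unique point $\kappa=\kappa(t)\asymp e^t$. Moreover $\kappa V-\phi(\kappa)\asymp e^t/t$.*

*Proof.* The function $\phi$ is strictly convex. Comparing (2.2) at $\sigma/2$, $\sigma$ and $2\sigma$ gives
$$\phi'(\sigma)=A\log(B\log\sigma)+O(1/\log\sigma).$$
So $\phi'(\kappa)=V$ has a unique solution, and $\log\kappa=t+O(1)$. The upper bound in the last assertion follows from (2.2) at $\kappa$. The lower bound follows from (2.2) at $e^{t-C}$ with $C$ a large constant. $\square$

For $1\le t<t_0$ we put $\kappa:=\kappa(t_0)$. Let $\varrho:=(\kappa\log\kappa)^{1/2}$. Let $\mu$ be the law of $\sum_p\xi_p-V$ under the tilted measure $E(\kappa)^{-1}e^{\kappa\sum\xi_p}d\mathbb P$. Then
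$$\Phi(t)=E(\kappa)e^{-\kappa V}\int_0^\infty\kappa e^{-\kappa x}\mu([0,x])\,dx.\tag{2.3}$$

**Lemma 2.2.** *The measure $\mu$ has a density which is $O(\varrho)$. There is a constant $C$ such that $\mu([0,x])\gg\varrho x$ for $t\ge t_0$ and $C/\kappa\le x\le1/\varrho$. For all $t\ge1$,*
$$\Phi(t)\asymp(\varrho/\kappa)E(\kappa)e^{-\kappa V}.\tag{2.4}$$

*Proof.* The angles remain independent after tilting. Suppose that $p$ exceeds a large multiple of $\kappa+|\tau|$. Then the tilted variance of $\xi_p$ is $\asymp p^{-2}$, and its characteristic function at $\tau$ has modulus at most $e^{-c\tau^2/p^2}$. Hence
$$|\widehat\mu(\tau)|\le\exp\Big\{-\frac{c'\tau^2}{(\kappa+|\tau|)\log(\kappa+|\tau|)}\Big\}.$$
Fourier inversion proves the first assertion.

For $p\le\kappa$, (2.1) shows that the tilted probability of $\kappa(M_p-\xi_p)\ge x$ is $\ll(\kappa/p)^3e^{-x}$. So for $j=2,3$ the $j$th absolute central moment of $\xi_p$ is $\ll\kappa^{-j}\log^j(2\kappa/p)$. For $p>\kappa$ it is $\ll p^{-j}$. Thus $\mu$ has variance $\asymp\varrho^{-2}$, and the third moments have sum $\ll\kappa^{-1}\varrho^{-2}$.

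For $t\ge t_0$ the mean of $\mu$ is zero. The Berry–Esseen theorem applies with error $O(\varrho/\kappa)$ and gives the second assertion. Now (2.4) follows from (2.3) if $t\ge t_0$. For $1\le t<t_0$ both sides are $\asymp1$. $\square$

**Lemma 2.3.** *Let $m=1$. As $t\to\infty$ we have $\kappa\sim e^{t-\gamma_0}$ and, uniformly for $\sigma\asymp e^t$,*
$$\phi(\sigma)-\sigma V=\frac{2\sigma}t\Big(\log\frac\sigma\kappa-1+o(1)\Big).\tag{2.5}$$
*In particular $\log\Phi(t)\sim-2\kappa/t$. Moreover $\Phi^{\rm nat}(t)\asymp t^3\Phi^{\rm har}(t)$ for $t\ge1$, where the superscripts indicate the case.*

*Proof.* For $p\asymp\sigma$ we have $\log E_p(\sigma)=g(2\sigma/p)+o(1)$, and (2.1) controls the other primes. By the prime number theorem,
$$\phi(\sigma)-\sigma\sum_{p\le\sigma}M_p=\frac{2\sigma}{\log\sigma}\Big(\int_0^\infty\big(g(w)-w\mathbf 1_{w>2}\big)\frac{dw}{w^2}+o(1)\Big).$$
Integration by parts shows that the integral is $\gamma_0-1$. Hence
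$$\phi(\sigma)-\sigma V=(2\sigma/t)(\log\sigma-t+\gamma_0-1+o(1)).$$
Minimising gives $\kappa\sim e^{t-\gamma_0}$ and (2.5).

The quotient $E_p^{\rm nat}(\sigma)/E_p^{\rm har}(\sigma)$ is $\asymp1$ and equals $1+e_p/p+O(p^{-2})$, where $e_p$ is the mean of $\chi_2$ under the Sato–Tate law tilted by $e^{\sigma\xi_p}$. Since $m=1$,
$$0\le3-\chi_2(\theta)=4\sin^2\theta\ll p\,(M_p-\xi_p(\theta)).\tag{2.6}$$
As in the preceding proof, this gives $e_p=3+O((p/\sigma)\log(2\sigma/p))$ for $p\le\sigma$. For $p>\sigma$ we have $e_p\ll\sigma/p$. Therefore $E^{\rm nat}(\sigma)\asymp(\log\sigma)^3E^{\rm har}(\sigma)$. The last assertion follows from (2.4) and the minimising property of $\kappa$. $\square$

## §3. Preliminary lemmas

**Lemma 3.1.** *Let $y:=\ell^{C_0}$, where $C_0=C_0(m)\ge20$ is sufficiently large. Outside a set of exceptional forms of $\mathbb P_k$-measure $O(k^{-1/3})$,*
$$\pm\log L(1,\mathrm{sym}^mf)=\sum_{p\le y}\xi_p(\theta_f(p))+O(\ell^{-10}).$$

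*Proof.* By Newton & Thorne [16], all symmetric powers of $f$ are cuspidal automorphic. The analytic conductor of $\mathrm{sym}^mf$ is $k^{O(1)}$. Its Satake parameters determine those of the isobaric sum $\boxplus_{0\le j\le m}\mathrm{sym}^{2j}f$, and hence determine $\mathrm{sym}^2f$. This determines $f$, by Ramakrishnan's theorem [6, Appendix]. So the representations $\mathrm{sym}^mf$ are distinct.

Let $\mathcal S$ be a set of cuspidal representations of $\mathrm{GL}_n$ over $\mathbb Q$ with analytic conductors at most $X$. By Humphries & Thorner [9, Theorem 1.1], their $L$-functions have in total
$$\ll_{n,\varepsilon}\big(|\mathcal S|^4(XH)^{6.15n^2}\big)^{\delta+\varepsilon}$$
zeros in $\sigma\ge1-\delta$, $|\tau|\le H$.

For a small $\delta=\delta(m)$, it follows that all but $O(k^{1/2})$ of our $L$-functions have no zero in $\sigma\ge1-\delta$, $|\tau|\le k$. For these, the Borel–Carathéodory theorem gives $\log L(s,\mathrm{sym}^mf)\ll\ell$ in $\sigma\ge1-\delta/2$, $|\tau|\le k/2$. Perron's formula then yields the stated formula with error $O(\ell^2y^{-\delta/2})$. Finally, $\omega_f\ll\ell/k$. $\square$

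We shall choose parameters $\ell^{2/3}\le z_1\le z_2\ll\ell$, with $z_1=z_2$ in the natural case. A prime is *small* if $p\le z_1$, *medium* if $z_1<p\le z_2$, and *large* if $z_2<p\le y$.

A *polynomial* will mean a polynomial in the $\cos\theta_p$ with $p\le y$. Equivalently, it is a linear combination of the functions $\lambda(n):=\prod_{p^\nu\|n}\chi_\nu(\theta_p)$. Its *length* is the largest $n$ that occurs. Length is submultiplicative. A polynomial of total degree $d$ in primes up to $x$ has length at most $x^d$.

We call a polynomial *admissible* if each $n$ that occurs is the product of an integer at most $k^{2\eta}$ and of at most $3.99Q$ medium primes, counted with multiplicity.

**Lemma 3.2.** *If $P$ is admissible, then $|\mathbb E_kP-\mathbb EP|\le k^{-\eta}\,\mathbb E|P|$.*

*Proof.* Consider first the harmonic case. Put $\nu=k-1$ and $X=4\pi\sqrt n/\nu$. Petersson's formula states that
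$$\sum_f\omega_f\lambda_f(n)=\mathbf 1_{n=1}+2\pi i^{-k}\sum_{q\ge1}\frac{\mathrm{Kl}(n,1;q)}qJ_\nu\Big(\frac{\nu X}q\Big).$$
We use Weil's bound $\mathrm{Kl}(n,1;q)\ll q^{1/2+o(1)}$ and the classical estimates (cf. [10, §2])
$$J_\nu(x)\ll\nu^{-1/4}\big(|x-\nu|+\nu^{1/3}\big)^{-1/4},\qquad|J_\nu(x)|\le(ex/2\nu)^\nu.$$
Let $n\le k^4$. The terms with $q>3X$ have an exponentially small sum. Those with $|q-X|<1$ contribute $O(k^{-1/3})$. The others contribute
$$\ll k^{-1/2+o(1)}\sum_{q\le3X,\ |q-X|\ge1}q^{-1/4}|q-X|^{-1/4}\ll k^{-1/2+o(1)}X^{1/2}.$$
Hence
$$\mathbb E_k\lambda(n)-\mathbb E\lambda(n)\ll k^{-1/3}+n^{1/4}k^{-1+o(1)}.$$
In the natural case, the Eichler–Selberg formula gives the bound $O(n/k)$ for this difference (cf. [19, §4]).

An admissible $P$ has at most $k^{2\eta}e^{O(Q)}$ terms. They satisfy $n\le k^{3.99+2\eta+o(1)}$, and $n\le k^{2\eta}$ in the natural case. The $\lambda(n)$ are orthonormal for the Sato–Tate measure, and here they are bounded by $k^{o(1)}$. The Plancherel density over $p\le y$ is at least $(\log y)^{-O(1)}$. So every coefficient of $P$ is at most $k^{o(1)}\mathbb E|P|$ in modulus. The result follows because $2\eta+(3.99+2\eta)/4-1<-\eta$. $\square$

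Let $G$ be a bounded function of the angles in some set of primes. We call $G$ *$H$-approximable*, with a given length or degree, if the following conditions hold.

* We have $\mathbb E|G|\le H$.
* For each $G'\in\{G,|G|\}$ there are polynomials $P,R$ in the same angles, of at most that length or degree, such that $|G'-P|\le R$ everywhere and $\mathbb ER\le\ell^{-10}H$.

A non-negative polynomial $G$ is trivially $\mathbb EG$-approximable.

**Lemma 3.3.** *Suppose that at most $\ell$ functions $G_j$ depend on disjoint sets of primes, and that $G_j$ is $H_j$-approximable. Suppose that those depending only on medium primes have degrees with sum at most $3.99Q$, and that the others have lengths with product at most $k^{2\eta}$. Then*
$$\mathbb E_k\prod G_j=\prod\mathbb EG_j+O\Big(\ell^{-9}\prod H_j\Big).$$

*Proof.* Let $P_j,R_j$ be the polynomials for $G_j$. Those for $|G_j|$ provide a polynomial $W_j\ge|G_j|$ with $\mathbb EW_j\le(1+2\ell^{-10})H_j$. Then
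$$\Big|\prod G_j-\prod P_j\Big|\le\prod(W_j+R_j)-\prod W_j.$$
By independence, the right side has expectation $\ll\ell^{-9}\prod H_j$. Apply Lemma 3.2 to it and to $\prod P_j$. $\square$

## §4. Small and large primes

We use two sets of parameters.

**(I)** Here $t\le\log_2k-C_m$, $\sigma=\kappa$, and $z_1=z_2=T:=\varepsilon\ell/\log(2+\ell/\kappa)$. The constant $\varepsilon>0$ is small, and $C_m$ is then chosen so large that $T\ge\kappa$.

**(II)** Here the weights are harmonic, $\ell/C_1\le\sigma\le2\ell$, $T:=\ell$, $z_1:=\varepsilon\ell$ and $z_2:=\ell/\varepsilon$. The constant $C_1\ge1$ is given, and $\varepsilon>0$ is small in terms of it.

In both cases we assume $|\tau|\le T$, so that $|s|\le3T$. In Lemmas 4.1 and 4.2 the implied constants do not depend on $\varepsilon$.

**Lemma 4.1.** *Divide the small primes into blocks $\mathcal B\subset(x,2x]$, where $x=1,2,4,\dots$. For each block, $G:=\exp(s\sum_{p\in\mathcal B}\xi_p)$ is $\mathbb E|G|$-approximable. If $\varepsilon$ is small enough, the product of the lengths is at most $k^\eta$.*

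*Proof.* The function $\xi_p$ is even, periodic and holomorphic for $|\Im\theta|\le\rho_0:=1/(2m)$. In this strip $\xi_p,\xi_p''\ll1/p$. Since $M_p-\xi_p\ge0$ on $\mathbb R$, we have $\xi_p'^2\ll(M_p-\xi_p)/p$ on $\mathbb R$. For real $\theta$ and $|v|\le\rho\le\rho_0$, Taylor's formula gives
$$\Re\big(s\xi_p(\theta+iv)\big)-\sigma M_p\le-\sigma(M_p-\xi_p(\theta))+T\rho|\xi_p'(\theta)|+O\Big(\frac{T\rho^2}p\Big)\le O\Big(\frac{T^2\rho^2}{\sigma p}\Big).$$
The left side is also $O(T/p)$. We choose
$$(\rho,\Theta):=\begin{cases}\big(\rho_0\sqrt{\sigma x}/(2T),\ \log(4T/x)\big)&\text{if }x\le\sigma,\\(\rho_0,\ T/x)&\text{if }x>\sigma.\end{cases}$$
By a shift of contour and (2.1), the $j$th Fourier coefficient of $e^{s\xi_p}$ has modulus at most $E_p(\sigma)e^{O(\Theta)-\rho|j|}$. Also $\sum_je^{-\rho|j|/2}\le e^{O(\Theta)}$.

Let $P$ be the part of the multiple Fourier series of $G$ with $\sum_p|j_p|\le d$. It is a polynomial of degree at most $d$, and
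$$|G-P|\le e^{-\rho d/2+O(|\mathcal B|\Theta)}\,\mathbb E|G|.$$
The same holds for $|G|$, which is the case $\tau=0$. We may therefore take $R$ constant and $d\ll\rho^{-1}(|\mathcal B|\Theta+\log\ell)$. The logarithm of the length is then $\ll\rho^{-1}(x\Theta+\log\ell\,\log2x)$.

In case (I) the sum over $x$ is
$$\ll T\log(4T/\kappa)+T\kappa^{-1/2}\log\ell+(\log\ell)^3\ll\varepsilon\ell.$$
In case (II) it is $\ll_{C_1}\ell\sqrt\varepsilon\log(1/\varepsilon)$. $\square$

For $p>z_1$, let $\xi_p^*$ be the sum of the first 30 terms of (1.1). Put
$$Y:=\sum_{z_2<p\le y}\xi_p^*,\qquad S:=\sum_{p\le z_1}\xi_p+\sum_{z_1<p\le z_2}\xi_p^*+Y,$$
$$d_0:=\Big\lfloor\frac{\eta\ell}{60m\log y}\Big\rfloor\asymp Q,\qquad Y_0:=\frac{d_0}{30T}.$$

**Lemma 4.2.** *Let $\varepsilon$ be small enough, and put $H:=\mathbb Ee^{\sigma Y}$. Then $H\gg1$, and $G:=e^{sY}\mathbf 1_{|Y|\le Y_0}$ is $H$-approximable with length $k^\eta$. Moreover*
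$$\mathbb EG=\mathbb Ee^{sY}+O(\ell^{-10}H),\qquad\mathbb P_k(|Y|>Y_0)\le\ell^{-3}\Phi(\log_2k+1).$$

*Proof.* Both $\mathbb EY$ and $\sum_{p>z_2}\max|\xi_p^*|^2$ are $O(1/(z_2\log\ell))$. Jensen's inequality gives $H\gg1$. Since $T^2/(z_2\ell)\ll\varepsilon$, Hoeffding's inequality gives
$$\mathbb E(Y/Y_0)^{2d_0}\le(O(\varepsilon))^{d_0}\le e^{-2d_0},\qquad\mathbb Ee^{2\sigma Y}\le e^{O(\varepsilon Q)}\le e^{d_0}.\tag{4.1}$$
The formula for $\mathbb EG$ follows by the Cauchy–Schwarz inequality. The last assertion follows from (4.1) and Lemma 3.2, because $\Phi(\log_2k+1)\ge e^{-O(Q)}$ by §2.

Let $P:=\sum_{j\le2d_0}(sY)^j/j!$. We have $|s|Y_0\le d_0/10$. Treating $|Y|\le Y_0$ and $|Y|>Y_0$ separately, we find
$$|G-P|\le R:=e^{-d_0}+e^{d_0}(Y/Y_0)^{2d_0}.$$
By (4.1), $\mathbb ER\le2e^{-d_0}$. Both polynomials have length at most $y^{60md_0}\le k^\eta$. The case $\tau=0$ deals with $|G|$. $\square$

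From now on constants may depend on $\varepsilon$. By (2.1) and Lemma 3.1,
$$\mathbb Ee^{sS}=E(s)+O(\ell^{-10}E(\sigma)),\qquad\pm\log L(1,\mathrm{sym}^mf)=S+O(\ell^{-10}),\tag{4.2}$$
the latter for non-exceptional $f$. Since $\sigma\sum_{\sigma<p\le z_2}1/p\ll Q$, (2.1) also gives
$$e^{\sigma S}\le e^{O(Q)}E(\sigma)\qquad(|Y|\le Y_0).\tag{4.3}$$
Thus the exceptional forms with $|Y|\le Y_0$ contribute $O(k^{-1/4}E(\sigma))$ to any average of $e^{sS}$.

## §5. Proof of Theorem 2

**Lemma 5.1.** *Let $1\le T'\le\ell$ and $\mathcal A\subset\mathrm H_k$. Suppose that*
$$\mathbb E_k\big(\mathbf 1_{\mathcal A}L(1,\mathrm{sym}^mf)^{\pm s}\big)=E(s)+O(\ell^{-3}E(\kappa))\qquad(\sigma=\kappa,\ |\tau|\le T').\tag{5.1}$$
*Then*
$$\mathbb P_k\big(f\in\mathcal A,\ \pm\log L(1,\mathrm{sym}^mf)\ge V\big)=\Phi(t)\{1+O(\kappa/T')\}.$$
*If $\kappa\asymp T'\asymp\ell$, this probability is $\asymp\Phi(t)$.*

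*Proof.* Write $L=L(1,\mathrm{sym}^mf)$. Let $\mu_k$ be the image of $E(\kappa)^{-1}\mathbf 1_{\mathcal A}L^{\pm\kappa}d\mathbb P_k$ under $f\mapsto\pm\log L-V$. The probability in question is given by (2.3) with $\mu_k$ in place of $\mu$. By (5.1), $\widehat\mu_k-\widehat\mu\ll\ell^{-3}$ on $[-T',T']$.

Take Selberg's majorant and minorant of $\mathbf 1_{[0,x]}$ with Fourier transforms supported in $[-T',T']$. They differ from $\mathbf 1_{[0,x]}$ by $O(1/T')$ in $L^1$. Using the density bound of Lemma 2.2, we obtain
$$\mu_k([0,x])-\mu([0,x])\ll\varrho/T'+\ell^{-3}(1+T'x)\ll(1+x)\varrho/T'.$$
The first assertion follows from (2.3) and (2.4).

For the second, take $x=C'/\kappa$ with $C'$ a large constant. The last estimate and Lemma 2.2 give $\mu_k([0,x])\gg\varrho/\kappa$. Since $\mu_k$ is a positive measure, the lower bound follows from (2.4). $\square$

To prove Theorem 2, use the parameters (I). Let $\mathcal A$ be the set of non-exceptional forms with $|Y|\le Y_0$. Apply Lemma 3.3 to the functions of Lemmas 4.1 and 4.2. In view of (4.2) and (4.3), this gives (5.1) with $T'=T$.

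The complement of $\mathcal A$ has measure $O(\ell^{-3}\Phi(t))$, and $\kappa/T\asymp\Delta_k(t)\gg1/\ell$. Lemma 5.1 completes the proof. $\square$

## §6. Proof of Theorem 3

The upper bound for $F_k(t)$ follows from monotonicity, Theorem 2, Lemma 2.1 and (2.4). It remains to show that $F_k(\log_2k+\frac12)\ge e^{-O(Q)}$ in the harmonic case. We use the parameters (II) with $s=\ell$. Note that $\xi_p=-\chi_2/p+O(p^{-2})$ and $A=1$.

For $x>0$ define $u=u(x)\in(0,1)$ by $x=0.99(1-u)(1-u^2)^2/u$. Integration by parts gives
$$\int_0^\infty\frac{2u^2}{1-u^2}\,dx=\int_0^1\frac{4ux}{(1-u^2)^2}\,du=1.98,\tag{6.1}$$
$$\int_0^\infty(2u-u^2-\mathbf 1_{x<1})\frac{dx}x=\int_0^12(1-u)\log x\,du=8\log2-5+\log0.99>0.535.\tag{6.2}$$

For medium $p$ put
$$\varphi_p:=\sqrt{1-u^2}\sum_{j\ge0}(-u)^j\chi_{2j}(\theta_p),\qquad u=u(p/\ell),$$
and let $\varphi:=\prod\varphi_p$. Since $\chi_2\chi_{2j}=\chi_{2j-2}+\chi_{2j}+\chi_{2j+2}$ for $j\ge1$, we have
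$$\mathbb E\varphi_p^2=1,\qquad-\mathbb E(\chi_2\varphi_p^2)=2u-u^2.$$

Let $P$ be the orthogonal projection of $\varphi$ onto the polynomials of degree at most $1.99Q$. Regard the squared coefficients of $\varphi$ as a probability distribution. The degree is then a sum of independent variables. Its variance is $O(Q)$, and by (6.1) its mean is at most $(1.98+o(1))Q$. Hence $\mathbb E(\varphi-P)^2=o(1)$. By Cauchy–Schwarz, $P^2\le e^{O(Q)}$ everywhere.

Let $S'$ be the contribution of the medium primes to $S$, and put
$$Z:=(\log\ell)\Big(S'-\sum_{z_1<p\le\ell}M_p\Big).$$
This is a polynomial of bounded degree, and $|Z|\le C$ for some $C=C(\varepsilon)$. For small $\varepsilon$, (6.2) and the prime number theorem give
$$\mathbb E(ZP^2)=\mathbb E(Z\varphi^2)+o(1)\ge0.53.$$

Put $S'':=S-S'$, $W:=e^{\ell S''}\mathbf 1_{|Y|\le Y_0}$ and $H:=\mathbb Ee^{\ell S''}$. Apply Lemma 3.3 with each of the non-negative polynomials $P^2$ and $(Z+C)P^2$. We get $\mathbb E_k(WP^2(Z-0.52))\gg H$, and so
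$$\mathbb E_k\big(WP^2\mathbf 1_{Z>0.52}\big)\gg H.\tag{6.3}$$

Let $V'':=\sum_{p\le z_1}M_p-0.01/\log\ell$. The forms with $S''<V''$ contribute at most $2e^{\ell V''}$ to (6.3). By (2.1),
$$\log H\ge\ell\sum_{p\le z_1}M_p-O\big(\varepsilon\log(1/\varepsilon)Q\big),$$
with a constant independent of $\varepsilon$. For small $\varepsilon$, that contribution is therefore $o(H)$.

Since $WP^2\le e^{O(Q)}H$ everywhere, the forms with $Z>0.52$ and $S''\ge V''$ have measure at least $e^{-O(Q)}$. By (1.2) they satisfy
$$S\ge\sum_{p\le\ell}M_p+\frac{0.51}{\log\ell}=\log\big(B(\log_2k+0.51+o(1))\big).$$
We remove the exceptional forms and apply (4.2). $\square$

## §7. Estimates of the rate function

Let $g$ be as in (1.4), and put $r:=g'$. This function increases from $0$ to $1$ on $[0,\infty)$. Since $e^{g(w)}=2I_1(w)/w$, Bessel's equation gives
$$r'=1-r^2-3r/w,\qquad r(w)=w/4-w^3/96+O(w^5).\tag{7.1}$$
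For $|v|<1$ let $\Lambda(v):=\sup_w(wv-g(w))$. This function is even and strictly convex, and $\Lambda'$ is the inverse function of $r$.

**Lemma 7.1.** *The function $h(v):=(1-v^2)\Lambda'(v)/v$ is decreasing on $(0,1)$, and $h(v)<4-v^2$. Moreover*
$$e^{1/200-\gamma_0}<1.248.\tag{7.2}$$

*Proof.* Regard $v=r(w)$ and $h$ as functions of $w$. By (7.1),
$$w\frac{dv}{dw}=v(h-3),\qquad w\frac{dh}{dw}=h\Big\{1-(h-3)\frac{1+v^2}{1-v^2}\Big\},$$
and $h=4-\frac43v^2+O(v^4)$. Hence, for small $w>0$,
$$3+\frac{1-v^2}{1+v^2}<h<4-v^2.$$

At a first contact with the lower curve, $h$ would have derivative $0$, whereas that curve has negative derivative. At a first contact with the upper curve, we would have
$$w\frac d{dw}(h-4+v^2)=-v^2(2+v^2)<0.$$
Both are impossible, so the two inequalities hold for all $w>0$. The lower one implies $dh/dw<0$.

Finally, by Fubini's theorem,
$$-\gamma_0=\int_0^1\log\frac{\Lambda'(v)}2\,dv\le\int_0^1\log\frac{v(4-v^2)}{2(1-v^2)}\,dv=\log\frac{27}{8e}.$$
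Since $27/(8e)<1.2416$, this gives (7.2). $\square$

Put $W(v):=v\Lambda'(v)$. For $0\le a<1$ and $\beta\ge0$ define
$$D(a):=\frac2\pi\int_0^{\pi/2}W(a\sin\vartheta)\,d\vartheta,\qquad\Lambda_\beta(v):=\int_\beta^\infty D\Big(\frac v{\cosh b}\Big)db.$$
The function $D$ is smooth and strictly increasing, and $D(a)\ll a^2$ near $0$. It will measure the degree spent per prime. For $\beta>0$, the function $\Lambda_\beta$ is continuous on $[0,1]$, and we put
$$g_\beta(w):=\max_{0\le v\le1}\big(wv-\Lambda_\beta(v)\big),\qquad\psi(\beta):=-\int_0^1\log\Big(1-\frac{\sinh\beta}{\sqrt{\cosh^2\beta-v^2}}\Big)dv.$$

**Lemma 7.2.** *We have $\Lambda_0=\Lambda$ on $[0,1)$. For $\beta>0$ we have $g_\beta\ge g$ on $[0,\infty)$, and*
$$\int_0^\infty\big(g_\beta(w)-g(w)\big)\frac{dw}{w^2}\le\psi(\beta),\tag{7.3}$$
$$e^{-\psi(\beta)}\ge1-1.594\,\beta.\tag{7.4}$$
*Moreover*
$$\int_0^\infty D(r(w))\frac{dw}{w^2}\le\frac\pi2.\tag{7.5}$$

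*Proof.* Write $\mathsf s=\sinh\beta$ and $\mathsf c=\cosh\beta$. Substitute $\zeta=\sin\vartheta/\cosh b$ and integrate first over $b$. This gives
$$\Lambda_\beta(v)=\frac2\pi\int_0^{1/\mathsf c}W(v\zeta)\arccos\Big(\frac{\zeta\mathsf s}{\sqrt{1-\zeta^2}}\Big)\frac{d\zeta}\zeta=\frac2\pi\int_0^{\pi/2}\Lambda\Big(\frac{v\sin\vartheta}{\sqrt{\sin^2\vartheta+\mathsf s^2}}\Big)d\vartheta.$$
The second equality holds because the arccosine is the measure of the set of $\vartheta\in[0,\pi/2]$ with $\sin\vartheta/\sqrt{\sin^2\vartheta+\mathsf s^2}\ge\zeta$. In particular $\Lambda_0=\Lambda$ and $g_\beta\ge g$.

Differentiate, and use the monotonicity of $h$. We obtain
$$v\Lambda_\beta'(v)\ge h(v)\,\frac2\pi\int_0^{\pi/2}\frac{v^2\sin^2\vartheta\,d\vartheta}{(1-v^2)\sin^2\vartheta+\mathsf s^2}=v\Lambda'(v)\Big(1-\frac{\mathsf s}{\sqrt{\mathsf c^2-v^2}}\Big).$$
For $w\ge0$ we have
$$g_\beta(w)\le\int_0^1(w-\Lambda_\beta'(v))^+dv,\qquad g(w)=\int_0^1(w-\Lambda'(v))^+dv.$$
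Since $\int_0^\infty\{(w-a)^+-(w-b)^+\}w^{-2}dw=\log(b/a)$, we deduce (7.3).

Next, $\psi(0+)=0$ and
$$\psi'(\beta)=\int_0^1\Big(\frac{\mathsf c}{\sqrt{\mathsf c^2-v^2}}+\frac{\mathsf c\,\mathsf s}{\mathsf c^2-v^2}\Big)dv=\mathsf c\arcsin\frac1{\mathsf c}+\mathsf s\log\frac{\mathsf c+1}{\mathsf s}.$$
We use the inequalities
$$\arcsin(1/\mathsf c)\le\pi/2-\mathsf s/\mathsf c,\qquad\log x\le\tfrac72+e^{-9/2}x,\qquad\pi/2+2e^{-9/2}<1.594.$$
For $\beta<1/1.594$ they give
$$\psi'(\beta)\le1.594\cosh\beta+2.5\sinh\beta\le\frac{1.594}{1-1.594\beta},$$
the last step by comparing Taylor coefficients. Integration proves (7.4), which is trivial for larger $\beta$.

Finally, taking $v=r(w)$ in the definition of $g_\beta$, we get
$$g_\beta(w)-g(w)\ge\int_0^\beta D(r(w)/\cosh b)\,db.$$
Divide (7.3) by $\beta$ and let $\beta\to0$. Fatou's lemma and $\psi'(0+)=\pi/2$ give (7.5). $\square$

## §8. Products of Chebyshev polynomials

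Define $\mathcal G(z)\ge0$ by $2\cosh\mathcal G(z)=|z-1|+|z+1|$. Then $\mathcal G(z/\alpha)$ is non-increasing in $\alpha>0$, and $\mathcal G(z)>\mathcal G(\Re z)$ for non-real $z$. For $0\le a<1$ put
$$U_a(z):=\int_0^a\mathcal G(z/\alpha)\,dD(\alpha).$$
This is continuous in $(a,z)$. For real $v$, Fubini's theorem gives
$$U_a(v)=\int_0^\infty D\big(\min\{a,|v|/\cosh b\}\big)\,db.$$
By Lemma 7.2 it follows that
$$U_a(v)\le\Lambda(v)\quad(|v|<1),\qquad U_a(v)=\Lambda(v)\quad(|v|\le a),\tag{8.1}$$
$$U_{b/\cosh\beta}(v)\ge\beta D(b/\cosh\beta)+\Lambda_\beta(b)\qquad(0\le b\le|v|\le1,\ \beta>0).\tag{8.2}$$

**Lemma 8.1.** *Fix $a_0<1$. For $0\le a\le a_0$ and large $N$ there is a polynomial $\Omega_{a,N}$ in one variable, positive on $\mathbb R$ and of degree at most $ND(a)$, such that*
$$\log|\Omega_{a,N}(z)|=NU_a(z)+o(N).\tag{8.3}$$
*This holds uniformly in $a$ for $z\in[-1,1]$. For fixed $\delta>0$ it also holds uniformly for $|z|\le3$ with $\operatorname{dist}(z,[-a,a])\ge\delta$.*

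*If $v$ is the average of the cosines of $N$ independent Sato–Tate angles, then $\mathbb E\,\Omega_{a,N}(\pm v)\le e^{o(N)}$.*

*Proof.* Let $M=\lfloor\sqrt N\rfloor$, and define $\alpha_j$ by $ND(\alpha_j)=2Mj$. With $T_{2M}$ the Chebyshev polynomial, put
$$\Omega_{a,N}(z):=\prod_{1\le j\le ND(a)/2M}\big(2+T_{2M}(z/\alpha_j)\big).$$
In the stated ranges, each of the $O(\sqrt N)$ factors has modulus $\asymp e^{2M\mathcal G(z/\alpha_j)}$. By monotonicity,
$$0\le NU_a(z)-2M\sum_j\mathcal G(z/\alpha_j)\le NU_{\alpha_1}(z)=o(N).$$
This proves (8.3).

Chernoff's inequality and (8.1) give $\mathbb P(U_a(v)\ge x)\le2e^{-Nx}$. As $U_a$ is bounded on $[-1,1]$, we get $\mathbb Ee^{NU_a(v)}\ll N$. The last assertion follows. $\square$

**Lemma 8.2.** *Let $I\subset(0,\infty)$ be a compact interval. Let $\delta>0$ satisfy $r(w)+2\delta\le1$ on $I$, and write $a=r(w)+\delta$. There are $\delta',c>0$ such that the following holds for all $w\in I$. First,*
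$$wv-g(w)\le U_a(v)\qquad(v\le a+\delta').\tag{8.4}$$
*Secondly, for large $N$ and complex $w'$ with $|w'-w|\le c$, there is a polynomial $P$ of degree at most $ND(a)$ such that*
$$\big|e^{Nw'v}\mathbf 1_{v\le a+\delta'}-P(v)\big|\le e^{N(g(w)-c)}\,\Omega_{a,N}(v)\qquad(-1\le v\le1).\tag{8.5}$$

*Proof.* Put $q(z):=U_a(z)-w\Re z+g(w)$. By (8.1), $q\ge0$ on $[-a,a]$, with equality only at $r(w)$. Clearly $q>0$ on the negative real axis. By compactness there is $\delta'\in(0,\delta/2)$ such that $q>0$ on $[a,a+2\delta']$ for all $w\in I$. This proves (8.4).

Let $\Gamma_1$ be the rectangle with vertices $-2\pm i$ and $a+\delta'/2\pm i$. Let $\Gamma_2$ be the rectangle with vertices $-2\pm i$ and $a+2\delta'\pm i$. Since $q(z)>q(\Re z)$ off the real axis, $q$ is positive on both contours. So $q\ge5c$ on them, for some $c>0$ independent of $w$.

Write $\Omega=\Omega_{a,N}$. By (8.3), $\Omega$ has no zero on or between the contours, and
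$$|e^{Nw'z}/\Omega(z)|\le e^{N(g(w)-2c+o(1))}\qquad(z\in\Gamma_1\cup\Gamma_2).\tag{8.6}$$
Hermite's interpolation formula
$$P(v):=\frac1{2\pi i}\oint_{\Gamma_j}\frac{\Omega(z)-\Omega(v)}{z-v}\,\frac{e^{Nw'z}}{\Omega(z)}\,dz$$
therefore defines the same polynomial for $j=1$ and $j=2$. Its degree is at most $ND(a)$.

Take $j=2$ if $v\le a+\delta'$, and $j=1$ otherwise. Then $v$ is at distance at least $\delta'/2$ from $\Gamma_j$, and Cauchy's formula gives
$$e^{Nw'v}\mathbf 1_{v\le a+\delta'}-P(v)=\frac{\Omega(v)}{2\pi i}\oint_{\Gamma_j}\frac{e^{Nw'z}\,dz}{\Omega(z)(z-v)}.$$
Now (8.5) follows from (8.6). $\square$

## §9. Proof of Theorem 1

By Theorem 2 we may suppose that $\log_2k-C\le t\le\log_2k+\frac1{200}$, where $C$ is a large constant. In this range $\Delta_k(t)\asymp1$, so we must prove $F_k(t)\asymp\Phi(t)$. The weights are harmonic until the last step.

### 1° Choice of parameters

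Put $K:=\kappa/\ell$. By Lemma 2.3 and (7.2), there is a constant $K_1\in(0,1)$ such that
$$K_1\le K\le\tfrac54,\qquad\Phi(t)=e^{-(2K+o(1))Q}.\tag{9.1}$$
We use the parameters (II) with $C_1:=e^{\psi(1)}/K_1$, and fix $\varepsilon$ accordingly. Let $I:=[2K_1\varepsilon,\,5/(2\varepsilon)]$.

By (7.5), $\int_0^\infty D(r(2K/x))\,dx\le\pi K<3.93$. We can therefore fix $\delta>0$ such that $r(w)+2\delta\le1$ on $I$ and
$$\int_\varepsilon^{1/\varepsilon}D\big(r(2K/x)+\delta\big)dx\le3.94\qquad(K\le\tfrac54).\tag{9.2}$$
Let $\delta'$ and $c$ be given by Lemma 8.2. By strict convexity there is $c_3>0$ such that
$$wv-g(w)-\Lambda(v)\le-c_3\qquad(w\in I,\ r(w)+\delta\le v<1).\tag{9.3}$$

Divide $(\varepsilon,1/\varepsilon]$ into $J$ equal intervals $(x_{j-1},x_j]$. The large constant $J$ is chosen after all other constants, and $k$ is large in terms of $J$. The constants in error terms containing $1/J$ are independent of $J$.

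The $j$th *block* consists of the primes in $(x_{j-1}\ell,x_j\ell]$. It has $N_j\sim(x_j-x_{j-1})Q$ elements. With sums taken over this block, put
$$v_j:=\pm\frac1{N_j}\sum\cos\theta_p,\qquad S_j:=\sum\xi_p^*,\qquad w_j:=\frac{2K}{x_j},\qquad a_j:=r(w_j)+\delta.$$
Then
$$\kappa S_j=N_jw_jv_j+Z_j,\qquad|Z_j|\le\zeta_j:=C_2N_j/J,\tag{9.4}$$
where $Z_j$ is a real polynomial of degree at most 30, and $C_2$ is independent of $J$. In particular
$$H_j:=\mathbb Ee^{\kappa S_j}\ge e^{N_jg(w_j)-\zeta_j}.$$
We call the block *high* if $v_j>a_j+\delta'$.

### 2° Forms with no high block

Let $s=\kappa+i\tau$ with $|\tau|\le T':=\min(c\varepsilon/2,K_1)\,\ell$, and put
$$G_j:=e^{sS_j}\mathbf 1_{v_j\le a_j+\delta'}.$$
Let $P$ be given by Lemma 8.2 with $N=N_j$, $w=w_j$ and $w'=w_js/\kappa$. Let $P_1$ be the Taylor polynomial of $e^{sZ_j/\kappa}$ of degree $\lceil20\zeta_j\rceil$ in $Z_j$. Since $|s|\le2\kappa$, its error is at most $e^{-2\zeta_j}$, and so $|P_1|\le2e^{\zeta_j}$. By (8.3), (8.4) and (8.5),
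$$|G_j-P(v_j)P_1|\le e^{N_jg(w_j)}\big(2e^{\zeta_j-cN_j}+e^{-2\zeta_j+o(N_j)}\big)\Omega_{a_j,N_j}(v_j).$$
For large $J$, the right side has expectation at most $\ell^{-10}H_j$, by Lemma 8.1. The case $\tau=0$ deals with $|G_j|$.

So $G_j$ is $H_j$-approximable with degree $N_jD(a_j)+O(N_j/J)$. By (9.2), the sum of these degrees is at most $3.96Q$.

Next put $w_j^*:=\Lambda'(a_j)>w_j$. Then
$$e^{\kappa S_j}\mathbf 1_{v_j>a_j+\delta'}\le\exp\big\{\zeta_j+N_jw_ja_j+N_jw_j^*(v_j-a_j)\big\}.$$
By (9.3), the right side has expectation
$$e^{\zeta_j+N_j(w_ja_j-\Lambda(a_j))}\le e^{2\zeta_j-c_3N_j}H_j.$$
A Taylor polynomial in $v_j$ of degree at most $C_3N_j$ approximates that right side with relative error at most $\frac12$. Here $C_3$ is independent of $J$. Twice this polynomial, which we call $\Pi_j$, satisfies
$$e^{\kappa S_j}\mathbf 1_{v_j>a_j+\delta'}\le\Pi_j,\qquad\mathbb E\Pi_j\le\ell^{-10}H_j.\tag{9.5}$$
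In particular $\mathbb EG_j=\mathbb Ee^{sS_j}+O(\ell^{-10}H_j)$.

Let $\mathcal A$ be the set of non-exceptional forms with $|Y|\le Y_0$ and no high block. Apply Lemma 3.3 to the $G_j$ and the functions of §4. With (4.2) and (4.3), this proves (5.1). By Lemma 5.1, the contribution of $\mathcal A$ to $F_k(t)$ is $\asymp\Phi(t)$.

The exceptional forms, and those with $|Y|>Y_0$, contribute $o(\Phi(t))$. It remains to bound the measure of the forms that have a high block and satisfy
$$|Y|\le Y_0,\qquad S\ge V-\ell^{-2}.\tag{9.6}$$

### 3° Forms with few high blocks

Put $\delta_1:=1/(50C_3)$. Fix a non-empty set $\mathcal J$ of indices with $\sum_{j\in\mathcal J}N_j\le\delta_1Q$, and consider the forms whose high blocks are exactly these.

On (9.6) we have $1\ll e^{\kappa(S-V)}$. Apply Lemma 3.3 with $s=\kappa$, using $\Pi_j$ for $j\in\mathcal J$ and $G_j$ for the other blocks. The total degree is at most $3.98Q$. By (9.5) and (2.4), the forms under consideration that satisfy (9.6) have measure
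$$\ll\ell^{-10}E(\kappa)e^{-\kappa V}=o(\Phi(t)).$$
There are at most $2^J$ sets $\mathcal J$.

### 4° Forms with many high blocks

As $\beta\downarrow0$, the continuous functions $wv-g(w)-\Lambda_\beta(v)$ decrease. Their limit is at most $0$ on $I\times[0,1]$. By (9.3), it is at most $-c_3$ on the compact subset where $v\ge r(w)+\delta$. By compactness there is $\beta_0\in(0,1)$, independent of $J$, such that
$$wv-g(w)-\Lambda_{\beta_0}(v)\le\tfrac12c_3\delta_1\varepsilon-c_3\mathbf 1_{v\ge r(w)+\delta}\qquad(w\in I,\ 0\le v\le1).\tag{9.7}$$

Sort the remaining forms into cells according to the values of
$$b_j:=\lfloor\ell\max(v_j,0)\rfloor/\ell\qquad(1\le j\le J).$$
There are at most $(\ell+1)^J=e^{o(Q)}$ cells, and each satisfies
$$\sum_{j:\ b_j\ge a_j}N_j>\delta_1Q.\tag{9.8}$$

Fix a cell, and let $\varpi$ be the measure of its forms that satisfy (9.6). Let $\beta$ be the least number in $[\beta_0,\infty)$ such that
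$$d:=\sum_jN_jD(b_j/\cosh\beta)\le3.99Q.$$
If $\beta>\beta_0$, then $d=3.99Q$. The positive polynomial
$$\Pi:=\prod_j\Omega_{b_j/\cosh\beta,\,N_j}(v_j)$$
has degree at most $d$, and $\mathbb E\Pi\le e^{o(Q)}$. By (8.2) and (8.3), on the cell we have
$$\log\Pi\ge\beta d+\sum_jN_j\Lambda_\beta(b_j)-o(Q).\tag{9.9}$$

If $\beta>1$, Lemma 3.2 and (9.9) give $\varpi\le e^{-(3.99+o(1))Q}$.

Suppose now that $\beta\le1$. Let $Ke^{-\psi(1)}\le K'\le K$, and put $\sigma:=K'\ell$ and $w_j':=2K'/x_j$. By Lemma 3.3, (4.2) and (9.4),
$$\log\mathbb E_k\Big(\Pi\,e^{\sigma(S-\sum_jS_j)}\mathbf 1_{|Y|\le Y_0}\Big)\le\phi(\sigma)-\sum_jN_jg(w_j')+O(Q/J).$$
The forms counted by $\varpi$ satisfy
$$\sigma\Big(S-\sum_jS_j\Big)\ge\sigma V-\sum_jN_jw_j'b_j-O(Q/J).$$
Combining these two estimates with (9.9) and (2.5), we obtain
$$\log\varpi\le2K'Q\Big(\log\frac{K'}K-1\Big)-\beta d+\sum_jN_j\big\{w_j'b_j-g(w_j')-\Lambda_\beta(b_j)\big\}+O\Big(\frac QJ\Big).\tag{9.10}$$

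If $\beta=\beta_0$, take $K'=K$. Since $\sum N_j\le Q/\varepsilon$, (9.7) and (9.8) give
$$\log\varpi\le-\big(2K+\tfrac12c_3\delta_1-O(1/J)\big)Q.$$

If $\beta_0<\beta\le1$, take $K'=Ke^{-\psi(\beta)}$. The expression in braces in (9.10) is at most $(g_\beta-g)(w_j')$. The function $g_\beta-g$ is non-negative and Lipschitz, uniformly in $\beta$. By (7.3), the sum in (9.10) is therefore at most
$$Q\int_0^\infty(g_\beta-g)(2K'/x)\,dx+O(Q/J)\le2K'\psi(\beta)Q+O(Q/J).$$
By (7.4) and the inequality $1.594\cdot2K\le3.985$, it follows that
$$\log\varpi\le-\big(2Ke^{-\psi(\beta)}+3.99\beta-O(1/J)\big)Q\le-\big(2K+0.005\beta_0-O(1/J)\big)Q.$$

Now take $J$ large. In all three cases $\varpi\le e^{-(2K+c_4)Q}$ with a constant $c_4>0$. By (9.1), the sum over the cells is $o(\Phi(t))$. This proves Theorem 1 in the harmonic case.

### 5° Natural weights

Take the same $y$ in Lemma 3.1 for $m=1$ and $m=2$, and let $f$ be non-exceptional for both. Suppose that $\pm\log L(1,f)\ge V$. Since $\log y\asymp t$, (1.2) gives
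$$\sum_{p\le y}\big(M_p-\xi_p(\theta_f(p))\big)\ll1.$$
By (2.6), $\sum_{p\le y}\chi_2(\theta_f(p))/p=3\log t+O(1)$. Hence $L(1,\mathrm{sym}^2f)\asymp t^3$, and so $1/|\mathrm H_k|\asymp t^3\omega_f$.

The exceptional forms are negligible by (9.1). Using Lemma 2.3, we conclude that
$$F_k^{\rm nat}(t)\asymp t^3F_k^{\rm har}(t)\asymp t^3\Phi^{\rm har}(t)\asymp\Phi^{\rm nat}(t).\qquad\square$$
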